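\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\met}{\mathbf{g}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
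\numberwithin{equation}{section}

\title[Sharp regularity in a capillarity model for soap films]{Sharp regularity of generalized minimizers\\ in a capillarity model for soap films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King, Maggi and Stuvard proved that the exterior collapsed region of a generalized minimizer in their capillarity model is smooth outside a set of codimension seven. We describe the whole film. Outside a closed set of codimension two, it is locally the union of at most two $W^{2,p}$ hypersurfaces. Codimension two is optimal, because sheets can cross and branch. Branch points are described by two-valued $C^{1,\alpha}$ graphs, up to the wire frame; in $\R^3$ this description covers all but finitely many points. The codimension seven estimate extends to the interior collapsed region and up to the wire frame.
\end{abstract}

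\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the capillarity model of \cite{MSS,KMS1}, a soap film is a region $E$ of prescribed volume whose boundary spans a wire frame and has least area. Minimizing sequences may lose thickness, so a minimizer is a pair $(K,E)$, where $K$ consists of the boundary of $E$ and of collapsed surfaces of multiplicity two. King, Maggi and Stuvard \cite{KMS3} proved that $K\setminus\cl(E)$ is smooth away from a set of codimension seven. Their theorem leaves out the collapsed surfaces inside $E$, the points on the wire frame, and, most importantly, the transition set $\pa E\setminus\pa^*E$, where the sheets of the film meet. This paper treats all three. It is natural to hope that codimension seven persists for the whole of $K$. We show that this is false, and that the correct codimension is two.

\subsection{The soap film capillarity model}
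Let $W\subset\R^{n+1}$, $n\ge1$, be compact, and let $\Om=\R^{n+1}\setminus W$. Let $\C$ be a non-empty family of smooth embedded loops in $\Om$, closed under homotopy in $\Om$. A relatively closed set $S\subset\Om$ is {\bf $\C$-spanning} if it meets every loop of $\C$. As in \cite{KMS3}, we always assume that
\begin{equation}\label{hp}
\begin{gathered}
\mbox{$\pa\Om$ is smooth, some $\C$-spanning set has finite $\H^n$-measure,}\\
\mbox{and $\{x:\dist(x,W)>\tau\}$ is connected for all small $\tau>0$.}
\end{gathered}
\end{equation}
The {\bf soap film capillarity problem} is
\[
\psi(\e)=\inf\big\{\H^n(\Om\cap\pa E):\ |E|=\e,\ \mbox{$\Om\cap\pa E$ is $\C$-spanning}\big\},
\]
where $E\subset\Om$ is open with $\H^n$-rectifiable boundary. Let $\KK$ be the class of pairs $(K,E)$ such that $K$ is $\H^n$-rectifiable and $\C$-spanning, $E\subset\Om$ is open, and $\Om\cap\pa E=\Om\cap\cl(\pa^*E)\subset K$. Set
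\[
\F(K,E)=\int_K\theta\,d\H^n,\qquad\mbox{$\theta=1$ on $\pa^*E$},\qquad\mbox{$\theta=2$ on $K\setminus\pa^*E$}.
\]
A {\bf generalized minimizer} of $\psi(\e)$ is a pair $(K,E)\in\KK$ with $|E|=\e$ and $\F(K,E)=\psi(\e)$ which is the limit of a minimizing sequence, in the sense of \cite{KMS1}. We use the following known facts.

\begin{theorem}[King, Maggi, Stuvard]\label{known}
Assume \eqref{hp}.

\noindent{\rm(i)} The function $\psi$ is lower semicontinuous on $(0,\infty)$, and generalized minimizers exist for every $\e>0$ \cite{KMS1,KMS2}.

\noindent{\rm(ii)} If $(K,E)$ is one of them, then a dense relatively open subset of $K$ is a smooth hypersurface, and for some $\lambda\in\R$,
\begin{equation}\label{EL}
\int_K\theta\,\Div^KX\,d\H^n=\lambda\int_E\Div X
\end{equation}
for all $X\in C^1_c(\R^{n+1};\R^{n+1})$ tangent to $\pa\Om$ \cite[Theorem 1.6]{KMS1}. Moreover, $\H^n(K\cap B_r(x))\ge c\,r^n$ for $x\in\cl(K)$ and small $r$ \cite[Theorem 4.1]{KMS3}. In particular, $K$ is bounded.

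\noindent{\rm(iii)} If $(K',E')\in\KK$, $K'$ is bounded, $0<|E'|<\infty$, and a dense relatively open subset of $K'$ is a smooth hypersurface, then $\psi(|E'|)\le\F(K',E')$. This follows from {\rm(i)} and the one-sided thickening of \cite[Lemmas 3.1 and 3.2]{KMS2}.
\end{theorem}

\subsection{The singular set of a generalized minimizer}
Here is our main result. The main theorem of \cite{KMS3} is its part (iii), restricted to $K\setminus\cl(E)$.

\begin{theorem}[Sharp regularity for the whole film]\label{main}
Assume \eqref{hp}, and let $(K,E)$ be a generalized minimizer of $\psi(\e)$. There is a relatively closed set $\Sigma\subset K$ with
\[
\Sigma=\emptyset\quad\mbox{if $n=1$},\qquad\dim\Sigma\le n-2\quad\mbox{if $n\ge2$},
\]
such that the following holds.

\noindent{\rm(i)} Each $x\in K\setminus\Sigma$ has a neighborhood $U$ with open subsets $A_1,A_2$ such that
\[
K\cap U=U\cap(\pa A_1\cup\pa A_2),\qquad E\cap U=A_1\Delta A_2\quad\mbox{up to a null set},
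\]
and each $U\cap\pa A_i$ is empty or an embedded hypersurface of class $W^{2,p}$ for all $p<\infty$.

\noindent{\rm(ii)} The transition set $\Om\cap(\pa E\setminus\pa^*E)$ has Hausdorff dimension at most $n-1$.

\noindent{\rm(iii)} The set $K\setminus(\pa E\cup\Sigma)$ is a smooth minimal hypersurface. The set $\Sigma\setminus\pa E$ is empty if $n\le6$, locally finite in $\Om\setminus\pa E$ if $n=7$, and countably $(n-7)$-rectifiable if $n\ge8$.
\end{theorem}

The next theorem also describes the branch points, and it holds up to the wire frame. Two-valued functions are defined in section \ref{s:not}; the two values may coincide.

\begin{theorem}[Two-valued regularity up to the wire frame]\label{twoval}
Under the same assumptions, there is a compact set $\Sigma_0\subset\cl(K)$, empty if $n=1$, finite if $n=2$, and of dimension at most $n-2$ if $n\ge3$, with the following properties.

\noindent{\rm(i)} For every $\alpha<1/2$, near each point of $\cl(K)\setminus\Sigma_0$ the set $\cl(K)$ is a two-valued $C^{1,\alpha}$ graph. At points of $\pa W$ this means that, in boundary normal coordinates, $\cl(K)$ is the part in $\cl(\Om)$ of such a graph, and its tangent planes there are orthogonal to $\pa W$.

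\noindent{\rm(ii)} In the complement of $\cl(\Om\cap\pa E)$, the set $\Sigma_0$ is empty if $n\le6$, discrete if $n=7$, and of dimension at most $n-7$ if $n\ge8$. There $\cl(K)\setminus\Sigma_0$ is a minimal hypersurface, smooth up to $\pa W$.
\end{theorem}

\begin{theorem}[Crossing and branching occur]\label{sharp}
For every $n\ge2$ there are $W$ and $\C$ satisfying \eqref{hp}, a volume $\e>0$, and a generalized minimizer $(K,E)$ of $\psi(\e)$ with the following properties. Two sheets of $K$ cross transversally along an $(n-1)$-dimensional subset of $\pa E\setminus\pa^*E$. Moreover, the points of $K$ near which $K$ is not a finite union of $C^1$ hypersurfaces form a set of positive $\H^{n-2}$-measure.
\end{theorem}

Thus the bounds $n-2$ and $n-1$ in Theorem \ref{main} cannot be lowered.

\begin{remark}[Earlier work]
The closest result is due to Maggi, Novack and Restrepo \cite{MNR1}. It concerns the \emph{bulk} variant of the model, in which only $K\cup E$ has to span. They prove that in $\Om$, outside a set of dimension at most $n-7$, a minimizer is locally smooth or the union of two $C^{1,1}$ hypersurfaces touching tangentially. Their argument shows that the local components of the complement of $K\cup E$ almost minimize perimeter. See \cite{MNR2} for the vanishing volume limit of wet films, and \cite{Wel} for clusters with a liquid phase. In $\psi(\e)$, by contrast, two local components of $E$ cannot be merged without risking the spanning condition. Theorem \ref{sharp} shows that the conclusion of \cite{MNR1} then fails. Novack \cite{Nov} proved a relaxation theorem for the measure-theoretic versions of both problems. For $\psi(\e)$ itself, to our knowledge, the transition set was only known to have empty interior in $K$ \cite{KMS1}.

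Two-valued regularity theorems are known for classes of stationary varifolds \cite{Wic,BMW}. They do not apply directly here, as the mean curvature of $K$ jumps when $\lambda\ne0$.
\end{remark}

\begin{remark}[What is not proved]
We do not describe $K$ near $\Sigma_0$, and we do not estimate the set of branch points lying on $\pa W$. We also do not reach $\alpha=1/2$. The local result behind Theorem \ref{twoval}, namely Theorem \ref{epsreg}, is false for $\alpha>1/2$, as the surface $K_0$ of section \ref{s:ex} shows.
\end{remark}

\subsection{Outline of the proofs}

\noindent{\bf Step one (a partition problem):} We label the local components of the complement of $K$ as wet or dry. The labeling almost minimizes an energy in which an interface costs $1$ between chambers of different types, and $2$ between chambers of the same type. The use of local partitions comes from \cite{MNR1}. Here infinitely many chambers of both types may be present and the triangle inequalities are not strict, so small chambers cannot be eliminated.

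\medskip\noindent{\bf Step two (excess decay):} The planar minimizing cones are lines, double lines, and pairs of lines. Each is calibrated, in the sense of \cite{LM}, by a possibly degenerate rhombus, and we measure excess by the defect in this calibration. We prove excess decay uniformly in the angle between the sheets. In the linearized problem the mean of the two sheets is harmonic, and their difference is a harmonic map into a tree with one ray for each chamber between them.

\medskip\noindent{\bf Step three (branch points):} The distance between the sheets solves an obstacle-type equation with H\"older coefficients. A weighted covering argument reduces the estimate of the branch set to constant coefficients, where the monotonicity formula of Weiss \cite{Weiss} applies.

\medskip\noindent{\bf Step four (sharpness):} We calibrate a branched minimal surface by two families of loops, and show that its branch points survive when the wire frame is made smooth.

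\medskip\noindent{\bf Organization of the paper:} Section \ref{s:not} fixes the notation. Section \ref{s:min} carries out step one. Sections \ref{s:cones} and \ref{s:decay} contain step two and the proof of Theorem \ref{twoval}. Theorems \ref{main} and \ref{sharp} are proved in sections \ref{s:branch} and \ref{s:ex}.

\section{Notation and terminology}\label{s:not}

We follow \cite{AFP,Mag}. We write $x=(z,t)\in\R^n\times\R$, $\pi(x)=z$, $e=e_{n+1}$, and $a(\xi)=\sqrt{1+|\xi|^2}$. Balls in $\R^n$ are denoted by $D_r(z)$, and $\dim$ is Hausdorff dimension.

\medskip\noindent{\bf Labelings:} Let $L$ be the disjoint union of two countably infinite sets, the {\bf wet} and the {\bf dry} labels. Define a distance on $L$ by $d=1$ for labels of different types and $d=2$ for distinct labels of the same type. A {\bf labeling} of an open set $U$ is a Borel map $u:U\to L$ whose level sets, the {\bf chambers}, locally form a Caccioppoli partition. It has a jump set $J_u$, traces $u^\pm$, and a unit normal $\nu_u$ pointing towards $u^+$. Its energy measure is
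\[
\mu_u=d(u^+,u^-)\,\H^n\llcorner J_u .
\]
We freely use the permutations of $L$ that preserve or exchange the two types.

\medskip\noindent{\bf Almost minimizers:} Let $\met$ be a Riemannian metric, uniformly comparable to the Euclidean one, with Lipschitz constant at most $\Lambda$. We call $u$ a {\bf $\Lambda$-minimizer} in $U$ if, measuring areas with $\met$,
\begin{equation}\label{almost}
\mu_u(B_r(x))\le\mu_v(B_r(x))+\Lambda\,r^{n+1}\qquad\mbox{whenever $\{u\ne v\}\Subset B_r(x)\subset U$}.
\end{equation}
Filling a ball with one label gives $\mu_u(B_r(x))\le Cr^n$. When we work at a point $x$, we first make a linear change of variables so that $\met(x)=\Id$. Then \eqref{almost} holds in the balls centered at $x$ for the Euclidean area, with $C\Lambda$ in place of $\Lambda$. Densities, blow-ups and excesses at $x$ refer to these coordinates. A non-Euclidean $\met$ is needed only at points of $\pa W$.

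\medskip\noindent{\bf Maps into a tree:} Let $T\subset\ell^1$ be the tree of the sequences $(H_b)_{b\ \rm wet}$ with $H_b\ge0$ and at most one non-zero entry. For $F=(m,H)\in W^{1,2}(D;\R\times T)$ put $h=\sum_bH_b$. Given two dry labels $w_-\neq w_+$, let $u_F$ be the labeling equal to $w_+$ above the graph of $m+h$, to $w_-$ below that of $m-h$, and to $b$ between the graphs where $H_b>0$. Then $\pi_\#\mu_{u_F}$ has density $a(\nabla m+\nabla h)+a(\nabla m-\nabla h)$.

\begin{theorem}[\cite{GS,Sun,ST}; see also \cite{OV}]\label{tree}
Let $H:D_1\to T$ locally minimize $\int|\nabla H|^2$. Either near $0$ the map $H$ takes values in the union of two rays, and is a harmonic function into this line, or $H(0)=0$ and the frequency of $H$ at $0$ is at least $3/2$. In the second case $\int_{D_\tau}|\nabla H|^2\le C\tau^{n+1}$ for small $\tau$.
\end{theorem}

\noindent{\bf Two-valued functions:} Let $m$ and $h\ge0$ be Lipschitz. We say that $\{m\pm h\}$ is a {\bf two-valued $C^{1,\alpha}$ function} if $m\in C^{1,\alpha}$, $h$ is $C^1$ on $\{h>0\}$, and $\pm\nabla h$ agrees a.e.\ with a $C^{0,\alpha}$ map into $\R^n/\pm$. We set
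\[
Z=Z(h)=\{h=0,\ \pm\nabla h=0\}.
\]
Near any point outside $Z$ we have $h=|g|$ with $g\in C^{1,\alpha}$. Indeed, suppose that $h(z)=0$ and $\pm\nabla h(z)=\pm\xi\ne0$. On nearby segments parallel to $\xi$ the slope of $h$ stays away from zero and can change sign only at a zero of $h$. So each segment contains exactly one zero, and we change the sign of $h$ on one side. Our definition therefore agrees with that of \cite{SW}.

\begin{theorem}[Simon and Wickramasekera \cite{SW}]\label{SW}
Let $\{m\pm h\}$ be a two-valued $C^{1,\alpha}$ function on a ball. If its graph is stationary, or if $h$ is harmonic on $\{h>0\}$, then either $h\equiv0$ or $\dim Z\le n-2$. Moreover, there is $\alpha_n>0$ with the following property. If $\alpha<\alpha_n$, $h$ is defined on $\R^n$ and harmonic on $\{h>0\}$, and $\pm\nabla h$ has finite $C^{0,\alpha}$ seminorm, then $\pm\nabla h$ is constant.
\end{theorem}

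\section{Minimality with respect to changes of the chambers}\label{s:min}

Fix a generalized minimizer $(K,E)$. Let $U=\Om\cap B_R(x)$, where $R<r_0$ and either $B_R(x)\Subset\Om$ or $x\in\pa W$. For small $r_0$, the set $U$ is a simply connected Lipschitz domain. Give distinct labels to the components of $U\setminus K$: wet labels to those contained in $E$, and dry labels to the others. Since $\H^n(K)<\infty$, this defines a labeling $u$, and $\mu_u\le\theta\,\H^n\llcorner K$. For a labeling $v$ of $U$, let $E_v$ be the union of $E\setminus U$ and of the wet chambers of $v$.

\begin{proposition}\label{minimal}
If $r_0$ is small, then $\mu_u=\theta\,\H^n\llcorner(K\cap U)$, and
\begin{equation}\label{minineq}
\mu_u(U)-\lambda|E|\le\mu_v(U)-\lambda|E_v|+C\,(|E_v|-|E|)^2
\end{equation}
for every labeling $v$ which equals $u$ near $\pa B_R(x)$. Suppose that $X_1,X_2\in C^\infty_c(\Om;\R^{n+1})$ have disjoint supports and $\int_E\Div X_i\ne0$. For $B_R(x)\Subset\Om$, the constants $r_0$, $C$ and a bound on $|\lambda|$ depend only on $X_1,X_2$, a lower bound on $|\int_E\Div X_i|$, and an upper bound on $\F(K,E)$.
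\end{proposition}

\begin{proof}
\step{one:} We approximate $v$, assuming $\mu_v(U)<\infty$. Replacing all but finitely many labels by fixed labels of the same type does not increase the energy. By the density of polyhedral partitions \cite{BCG}, there are then labelings $v_j$ with finitely many values and polyhedral jump sets such that $v_j\to v$ in measure and $\mu_{v_j}(U)\to\mu_v(U)$. Choose $s<R$ close to $R$, so that $v=u$ near $\Om\cap\pa B_s$ and outside $B_s$. We can arrange that $K$ and all the $J_{v_j}$ meet $\pa B_s$ in $\H^n$-null sets, and that, along a subsequence, the set
\[
N_j=\big\{y\in\Om\cap\pa B_s\setminus(K\cup\cl J_{v_j}):v_j(y)\ne u(y)\big\}
\]
has measure tending to zero. This set is open in $\pa B_s$, and its boundary is $\H^n$-null.

Let $u_j=v_j$ in $B_s$ and $u_j=u$ outside. Let $K_j$ be the closure in $\Om$ of $(K\setminus\cl B_s)\cup(J_{v_j}\cap B_s)\cup N_j$. A dense open subset of $K_j$ is smooth. Since closed $\H^n$-null sets do not disconnect, $u_j$ is locally constant in $U\setminus K_j$. Let $E_j$ be the largest open subset of $\Om$ that is contained in $E_{u_j}$ up to a null set. Then $|E_j|\to|E_v|$ and
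\begin{equation}\label{glue}
\F(K_j,E_j)\le\F(K,E)-\int_{K\cap B_s}\theta\,d\H^n+\mu_v(U\cap B_s)+o(1).
\end{equation}

\step{two:} We show that $K_j$ is $\C$-spanning, so that $(K_j,E_j)\in\KK$; compare \cite[Lemma 10]{DLGM}. Suppose that $\gamma\in\C$ avoids $K_j$. We may assume that $\gamma$ is transversal to $\pa B_R$. By \eqref{hp} it is not contractible, so it is not contained in $U$. Along each of the finitely many arcs of $\gamma\cap U$ the labeling $u_j$ is constant, and near the ends it equals $u$. Hence the two ends can be joined in $U\setminus K$.

The new arcs can be taken disjoint. If $n\ge2$ this follows by general position. If $n=1$, join all the ends belonging to a component of $U\setminus K$ by a tree in that component. Since the original arcs are disjoint, the new ones can be drawn disjointly in a thin neighborhood of the tree. As $U$ is simply connected, we obtain a loop of $\C$ that avoids $K$, a contradiction.

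\step{three:} We restore the volume. Fields $X_1,X_2$ as in the statement exist because $\Om$ is connected and $0<|E|<\infty$. For small $r_0$ one of them, $X$, vanishes on $B_R(x)$. Normalize it by $\int_E\Div X=1$. By \eqref{EL}, its flow at time $t$ changes the volume by $t+O(t^2)$ and the energy by $\lambda t+O(t^2)$. Apply it to $(K_j,E_j)$, choosing $t$ so that the volume becomes $\e$. Theorem \ref{known}(iii) and \eqref{glue} give, as $j\to\infty$ and $s\to R$,
\[
\int_{K\cap U}\theta\,d\H^n\le\mu_v(U)-\lambda(|E_v|-|E|)+C(|E_v|-|E|)^2 .
\]
The choice $v=u$ identifies $\mu_u$, and \eqref{minineq} follows.
\end{proof}

\begin{corollary}\label{reflect}
Near each point of $K$, the labeling $u$ is a $\Lambda$-minimizer and $K=\spt\mu_u$. Near each point of $\cl(K)\cap\pa W$, the even reflection of $u$ in boundary normal coordinates is a $\Lambda$-minimizer, and $\cl(K)$ is the part in $\cl(\Om)$ of the support of its energy measure.
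\end{corollary}

\begin{proof}
A change in a ball of radius $r$ alters the volume by $O(r^{n+1})$, so \eqref{minineq} implies \eqref{almost}. The support is identified by the density bound in Theorem \ref{known}(ii). In boundary normal coordinates the even reflection of the Euclidean metric is Lipschitz, and the reflected labeling has no jump on the mirror. Apply \eqref{minineq} to each half of a competitor and add.
\end{proof}

\section{Blow-ups and classification of flat cones}\label{s:cones}

We first record the standard consequences of \eqref{almost}.

\begin{lemma}\label{basic}
{\rm(i)} If $u$ is a $\Lambda$-minimizer, then $r^{-n}\mu_u(B_r(x))+C\Lambda r$ is increasing. The density of $\mu_u$ is upper semicontinuous, and is at least $1$ on $\spt\mu_u$.

\noindent{\rm(ii)} Let $u_k$ be $\Lambda_k$-minimizers in a ball, with $\Lambda_k\to\Lambda$. After permuting the labels, with any given finite set of labels kept fixed, a subsequence converges locally in measure to a $\Lambda$-minimizer $u$. Moreover $\mu_{u_k}\rightharpoonup\mu_u$, and the supports converge locally in Hausdorff distance. In particular, on any compact set disjoint from $\spt\mu_u$, we have $u_k=u$ for large $k$.

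\noindent{\rm(iii)} The blow-ups of $u$ at a point of $\spt\mu_u$ are non-constant, zero-homogeneous $0$-minimizers. The points at which no blow-up is invariant along a $(k+1)$-dimensional subspace form a set of dimension at most $k$.
\end{lemma}

\begin{proof}
Comparison with the cone over the trace of $u$ gives $\mu_u(B_r)\le\frac rn\frac{d}{dr}\mu_u(B_r)+C\Lambda r^{n+1}$. This proves (i), as the density is at least $1$ at $\H^n$-a.e.\ point of $J_u$.

For (ii), order the chambers of each type by volume and use \cite[Theorem 4.19]{AFP}. The energy is lower semicontinuous, because $\mu_u$ is the least upper bound of the measures $|D(\phi\circ u)|$ over the $1$-Lipschitz functions $\phi$ on $L$. Gluing a labeling $v$ to $u_k$ along a sphere costs at most twice the area of the set where their traces differ. This gives the minimality of $u$. It also shows that any limit $\mu\ge\mu_u$ of $\mu_{u_k}$ satisfies $\mu(B_r(x))\le\mu_u(B_r(x))+C\Lambda r^{n+1}$ for a.e.\ $r$. By (i), $\mu(B_r(x))\ge cr^n$ on $\spt\mu$, so $\mu=\mu_u$ and the supports converge.

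For a blow-up, equality holds in the cone comparison, which forces $\nu_u\cdot x=0$. The last assertion is the usual stratification; see \cite{White}.
\end{proof}

As for perimeter, slicing shows that a $0$-minimizer invariant along $\R^k$ induces a $0$-minimizer in $\R^{n+1-k}$. The next lemma adapts an argument from \cite{MNR1}.

\begin{lemma}\label{onetype}
If all the labels of a $0$-minimizer have the same type, then each chamber locally minimizes perimeter.
\end{lemma}

\begin{proof}
Say that the chambers $U_1,U_2,\dots$ are dry. For a labeling with at most one wet label, the energy is the sum of the perimeters of the dry chambers. Making part of $U_i$ wet thus shows that $P(U_i)\le P(V)$ for compact perturbations $V\subset U_i$. If $V\supset U_1$ is a compact perturbation of $U_1$ and $i\ne1$, then
\[
P(V\setminus U_i)\le P(V)+P(U_i)-P(U_i\setminus V)\le P(V).
\]
Removing $U_2,U_3,\dots$ in turn gives $P(U_1)\le P(V)$. General perturbations are handled by $P(V\cap U_1)+P(V\cup U_1)\le P(V)+P(U_1)$.
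\end{proof}

We call a non-constant, zero-homogeneous $0$-minimizer {\bf flat} if it is invariant along an $(n-1)$-dimensional subspace.

\begin{lemma}\label{flat}
A flat minimizer consists either of two half-spaces, or of the four wedges cut out by two hyperplanes. In the second case the four labels are distinct and their types alternate.
\end{lemma}

\begin{proof}
We may work in $\R^2$. Let $l_1,\dots,l_N$ be the labels of the sectors in cyclic order. Let $\tau_k$ be the unit direction of the ray between $l_k$ and $l_{k+1}$, and $d_k=d(l_k,l_{k+1})$. Moving the vertex gives $\sum d_k\tau_k=0$. If $N=2$ we have a line. If $N\ge3$, all the angles are less than $\pi$, and there is a strictly convex polygon with vertices $P_k$ such that $P_{k+1}-P_k=d_k\tau_k$.

Two sectors $i\ne j$ divide the rays into two groups, one of which spans an angle less than $\pi$. Move the vertex of this group a short distance in the direction of its sum $\sum d_k\tau_k$, creating a segment between $l_i$ and $l_j$. The first variation gives
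\[
|P_i-P_j|\le d(l_i,l_j).
\]
In particular the labels are distinct. By Lemma \ref{onetype} both types occur. If $l_k$ and $l_{k+1}$ had the same type, a vertex of the other type would be the midpoint of $P_kP_{k+1}$, which is impossible. So the types alternate. If $N\ge6$, the convex quadrilateral $P_1P_2P_4P_5$ has two opposite sides of length $1$ and diagonals of length at most $1$. But the sum of the diagonals exceeds the sum of two opposite sides. Hence $N=4$, and the polygon is a rhombus.
\end{proof}

\section{Excess decay and proof of Theorem \ref{twoval}}\label{s:decay}

\subsection{Frames and excess}
Fix two dry labels $w_-\ne w_+$. A {\bf frame} $p$ consists of two wet labels $b_1\ne b_2$ and two unit vectors $\nu_1,\nu_2$ with $|\nu_1-\nu_2|\le8/5$. We regard it as the map $p:L\to\R^{n+1}$ given by
\[
p(w_\pm)=\pm\frac{\nu_1+\nu_2}2,\qquad p(b_1)=-p(b_2)=\frac{\nu_1-\nu_2}2,\qquad p=0\ \mbox{ otherwise}.
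\]
On $J_u$ define $\ee_p=d(u^+,u^-)-(p(u^+)-p(u^-))\cdot\nu_u$. Let $\Exc(p,r)$ be $r^{-n}$ times the integral of $\ee_p$ over $J_u\cap B_r$. Since $\ee_p\,\H^n\llcorner J_u=\mu_u-\Div(p\circ u)$, a compactly supported change of $u$ alters the energy and the integral of $\ee_p$ by the same amount. Writing interfaces as $(u^-,u^+)$, with normal $\nu$, we have
\begin{equation}\label{table}
\ee_p=\begin{cases}
\frac12|\nu-\nu_1|^2&\mbox{on $(w_-,b_1)$ and $(b_2,w_+)$},\\
\frac12|\nu-\nu_2|^2&\mbox{on $(w_-,b_2)$ and $(b_1,w_+)$},\\
\frac14(|\nu-\nu_1|^2+|\nu-\nu_2|^2)&\mbox{on $(w_-,b)$ and $(b,w_+)$, for any other wet $b$},\\
\frac12(|\nu-\nu_1|^2+|\nu-\nu_2|^2)&\mbox{on $(w_-,w_+)$}.
\end{cases}
\end{equation}
We call these interfaces {\bf admissible}, and always orient them as listed. On all other interfaces $1/5\le\ee_p\le4$.

For two frames, let $\dist(p,p')=|\nu_1-\nu_1'|+|\nu_2-\nu_2'|$, increased by $|\nu_1-\nu_2|$ if $(b_1,b_2)\ne(b_1',b_2')$. By \eqref{table},
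\begin{equation}\label{change}
\ee_{p'}\le C\big(\ee_p+\dist(p,p')^2\big).
\end{equation}

\begin{lemma}[Excess decay]\label{decay}
For every $\alpha\in(0,1/2)$ there is $\eta>0$ with the following property. Let $u$ be a $\Lambda$-minimizer in $B_1$ with $\met(0)=\Id$, let $p$ be a frame with $|\nu_1-\nu_2|\le3/2$, and assume that $\de^2:=\Exc(p,1)+\Lambda/\eta\le\eta$. Then there are $\tau\in[\eta,1/2]$ and a frame $p'$ such that
\[
\dist(p,p')\le\de/\eta,\qquad\Exc(p',\tau)+\tau\Lambda/\eta\le\tau^{2\alpha}\de^2 .
\]
\end{lemma}

\begin{proof}
The case $\de=0$ is trivial. Suppose that $u_k,p_k,\Lambda_k,\de_k$ are counterexamples for $\eta=1/k$. Then $0<\de_k\to0$ and $\Lambda_k=o(\de_k^2)$. It suffices to find, along a subsequence, frames $p_k'$ such that for all small $\tau$
\begin{equation}\label{goal}
\dist(p_k,p_k')\le C\de_k,\qquad\limsup_{k\to\infty}\de_k^{-2}\Exc(p_k',\tau)\le C\tau .
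\end{equation}
Constants may depend on the sequence, but not on $k$ or $\tau$.

\step{one (the limit):} After a rotation, the normals of $p_k$ are
\[
\nu_1=\frac{(\sigma_k,1)}{a(\sigma_k)},\qquad\nu_2=\frac{(-\sigma_k,1)}{a(\sigma_k)},\qquad\sigma_k\to\sigma,\quad|\sigma_k|\le\frac43 .
\]
By Lemma \ref{basic}, we may assume that $b_1,b_2$ are fixed and that $u_k\to u$, where $u$ has zero excess with respect to the limit frame. So all interfaces of $u$ are admissible and have $\nu\cdot e\ge3/5$. Hence $\{u=w_+\}$ is locally an epigraph, and $\{u=w_-\}$ a subgraph, of a $\frac43$-Lipschitz function. The set $\spt\mu_u$ is the union of their boundaries. If $0\notin\spt\mu_u$, then \eqref{goal} is trivial. The case in which $0$ lies on only one boundary is left to step six.

Assume that $0$ lies on both. After a fixed dilation we work in $D\times(-3,3)$, where $D=D_1$, and both graphs lie in $\{|t|\le2\}$. For large $k$ we have $u_k=w_\pm$ where $\pm t>5/2$. If $|\sigma_k|/\de_k$ is bounded, we replace $\sigma_k$ by $0$, which is allowed by \eqref{change}. So either $|\sigma_k|/\de_k\to\infty$ or $\sigma_k=0$. In the latter case the map $p_k$ does not depend on $b_1,b_2$. Let $\varsigma_k$ be the projection on $D$ of the measure $\ee_{p_k}\H^n\llcorner J_{u_k}$ in the cylinder. Then $\varsigma_k(D)\le C\de_k^2$.

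\step{two (Lipschitz approximation):} Let $\phi(w_\pm)=\pm1$, and $\phi=0$ on the other labels. By \eqref{table}, $(\phi(u_k^+)-\phi(u_k^-))\,\nu_{u_k}\cdot e\ge\frac25-C\ee_{p_k}$ on $J_{u_k}$. The integral of the left side over $\pi^{-1}(A)$ is $2|A|$. Therefore
\begin{equation}\label{areabd}
\pi_\#\mu_{u_k}\le C(\mathcal L^n+\varsigma_k).
\end{equation}
Let $3-f_+(z)$, $3+f_-(z)$ and $2H_b(z)$ be the lengths of the sets of $t$ where $u_k(z,t)$ equals $w_+$, $w_-$ and $b$. Put $m=(f_++f_-)/2$. The map $(m,H):D\to\R\times\ell^1$ has bounded variation, with variation measure at most $C\pi_\#\mu_{u_k}$.

Call $z$ good if all the jumps of $u_k(z,\cdot)$ are admissible and oriented upwards. The successive values of $u_k(z,\cdot)$ are then $w_-,b,w_+$ or $w_-,w_+$. Any other line contains a jump where $\ee_{p_k}\ge c$, so the bad points have measure at most $C\de_k^2$. Let $\Gamma_k$ be the set of good Lebesgue points of $(m,H)$ at which the maximal function of $\varsigma_k$ is at most $1$. Then $|D\setminus\Gamma_k|\le C\de_k^2$. By \eqref{areabd} and the Poincar\'e inequality, $(m,H)$ is $C$-Lipschitz from $\Gamma_k$ to $\R\times T$. Lipschitz maps into a complete tree extend with the same constant, so we obtain a $C$-Lipschitz map $F_k=(m_k,H_k)$ on $D$.

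The maps $F_k$ converge uniformly to the map describing $u$. Thus $u_k$ and $u_{F_k}$ both equal $u$ outside an $o(1)$-neighborhood of the two limit graphs. They also agree over $\Gamma_k$. Hence
\begin{equation}\label{vol}
|\{u_k\ne u_{F_k}\}|=o(\de_k^2).
\end{equation}

For any $F=(m,H)$ write $g=H_{b_1}-H_{b_2}$ and $\tilde h=h-|g|$. The excess of $u_F$ per unit area of $D$ is
\[
\Phi_k(F)=a(\nabla m+\nabla h)+a(\nabla m-\nabla h)-2\,\frac{1+\sigma_k\cdot\nabla g}{a(\sigma_k)} .
\]
We compare it with
\[
N_k(F)=|\nabla m|^2+|\nabla g-\sigma_k|^2+|\nabla\tilde h|^2 .
\]
Where $\tilde h=0$, $\Phi_k$ is the sum of the first order Taylor remainders of $a$ at $\pm\sigma_k$, evaluated at $\nabla m\pm\nabla g$. Where $g=0$, it equals $a(\nabla m+\nabla\tilde h)+a(\nabla m-\nabla\tilde h)-2/a(\sigma_k)$. So $\Phi_k\le CN_k$ always, and $N_k\le C\Phi_k$ for $C$-Lipschitz maps. On $\Gamma_k$ the measure $\varsigma_k$ is absolutely continuous, so vertical interfaces do not contribute to it, and its density is $\Phi_k(F_k)$. We conclude that
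\begin{equation}\label{Nbd}
\int_DN_k(F_k)\le C\de_k^2 .
\end{equation}

\step{three (linearization):} Let $\bar m_k$ be the mean of $m_k$. Along a subsequence, one of two cases holds.

\emph{Case A: $\sigma_k=0$ and $H_k/\de_k$ is bounded in $L^2$.} Order the wet labels by decreasing measure of $\{(H_k)_b>0\}$. The $j$-th of these sets has measure at most $|D|/j$. By the Sobolev inequality, the tails of $H_k/\de_k$ are uniformly small in $L^2(D;\ell^2)$. Hence
\[
V_k=\de_k^{-1}(m_k-\bar m_k,H_k)\to V=(M,H):D\to\R\times T,
\]
strongly in $L^2$ and weakly in $W^{1,2}$. For $V'=(M',H')$ set
\[
Q(V')=|\nabla M'|^2+|\nabla H'|^2,\qquad F_k[V']=(\bar m_k+\de_kM',\de_kH').
\]

\emph{Case B: either $|\sigma_k|/\de_k\to\infty$, or $\sigma_k=0$ and $\|H_k\|_{L^2}/\de_k\to\infty$.} We claim that $|\{g_k=0\}|\to0$. In the first situation, \eqref{Nbd} gives $|\sigma_k|^2|\{g_k=0\}|\le C\de_k^2$. In the second, the Poincar\'e inequality gives $y_k\in T$ with $\|H_k-y_k\|_{L^2}\le C\de_k$ and $|y_k|/\de_k\to\infty$. The claim follows on taking as $b_1$ the label of $y_k$.

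Consequently $\tilde h_k$ vanishes outside a set of measure $o(1)$, and $\|\tilde h_k\|_{L^2}=o(\de_k)$. Let $\ell_k$ be the affine function with gradient $\sigma_k$ and the same mean as $g_k$. Then
\[
V_k=\de_k^{-1}(m_k-\bar m_k,g_k-\ell_k)\to V=(M,G):D\to\R^2,
\]
strongly in $L^2$ and weakly in $W^{1,2}$. Identify $\R$ with the union of the rays $b_1,b_2$. For $V'=(M',G')$ set
\[
Q(V')=D^2a(\sigma)[\nabla M']^2+D^2a(\sigma)[\nabla G']^2,\qquad F_k[V']=(\bar m_k+\de_kM',\ell_k+\de_kG').
\]

In both cases, for every $V'\in W^{1,2}$ with the same target as $V$, we have $N_k(F_k[V'])=\de_k^2|\nabla V'|^2$ and
\begin{equation}\label{recov}
\de_k^{-2}\Phi_k(F_k[V'])\to Q(V')\ \mbox{ in $L^1$},\qquad\|\dist(F_k,F_k[V])\|_{L^2}=o(\de_k).
\end{equation}

\step{four (minimality of $V$ and strong convergence):} Given maps $F,F'$ and a cut-off function $\varphi$, let $F^\varphi$ be the point dividing the geodesic from $F$ to $F'$ in the ratio $\varphi$. Then
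\begin{equation}\label{interp}
N_k(F^\varphi)\le C\big(N_k(F)+N_k(F')+|\nabla\varphi|^2\dist(F,F')^2\big).
\end{equation}
Indeed, where both maps take values in the rays $b_1,b_2$, the interpolation is linear. Elsewhere $N_k(F)+N_k(F')\ge|\sigma_k|^2$ a.e., and we use the bound $|\nabla F^\varphi|\le C(|\nabla F|+|\nabla F'|+|\nabla\varphi|\dist(F,F'))$, which follows from the convexity of the distance.

Let $\varsigma$ and $\varsigma'$ be weak limits of $\de_k^{-2}\varsigma_k$ and $\de_k^{-2}N_k(F_k)\mathcal L^n$. Fix $r<1$ such that neither charges $\pa D_r$, and let $V'=V$ outside $D_r$. For small $\beta>0$, let $F$ equal $F_k[V']$ in $D_r$ and $F_k$ outside $D_{r+\beta}$, and interpolate between $F_k[V]$ and $F_k$ in the annulus. By \eqref{vol}, there is $r_k\in(r+\beta,r+2\beta)$ such that the traces of $u_k$ and $u_F$ over $\pa D_{r_k}$ differ on a set of area $o(\de_k^2)$.

Compare $u_k$ with the labeling equal to $u_F$ over $D_{r_k}$ and to $u_k$ elsewhere. If necessary, truncate the heights $m\pm h$ at $\pm11/4$; this does not increase the energy. By \eqref{almost},
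\[
\varsigma_k(D_{r_k})\le\int_{D_{r_k}}\Phi_k(F)+o(\de_k^2).
\]
Using \eqref{recov} and \eqref{interp}, and letting first $k\to\infty$ and then $\beta\to0$, we get $\varsigma(D_r)\le\int_{D_r}Q(V')$.

Let $\Gamma_k'\subset\Gamma_k$ be the set where $N_k(F_k)\le\de_k$ and, in case B, $g_k\ne0$. Then $|D\setminus\Gamma_k'|\to0$, so $1_{\Gamma_k'}\nabla V_k\rightharpoonup\nabla V$. Also $\Phi_k(F_k)=(1+o(1))\,\de_k^2\,Q(V_k)$ uniformly on $\Gamma_k'$. Therefore
\[
\int_{D_r}Q(V)\le\liminf_k\int_{D_r\cap\Gamma_k'}Q(V_k)\le\limsup_k\int_{D_r\cap\Gamma_k'}Q(V_k)\le\varsigma(D_r)\le\int_{D_r}Q(V').
\]
Thus $V$ locally minimizes $\int Q$. Taking $V'=V$ we also obtain
\begin{equation}\label{strong}
1_{\Gamma_k'}\nabla V_k\to\nabla V\ \mbox{ in $L^2(D_r)$},\qquad\varsigma_k(D_r\setminus\Gamma_k')=o(\de_k^2).
\end{equation}

\step{five (the new frames):} The function $M$ solves a linear elliptic equation with constant coefficients, and in case B so does $G$. In case A we apply Theorem \ref{tree} to $H$. In its first alternative, we take the two rays as $b_1,b_2$, so that $G=H_{b_1}-H_{b_2}$ is harmonic near $0$. Put $\xi=\nabla M(0)$. Put $\zeta=\nabla G(0)$, except in the second alternative of Theorem \ref{tree}, where we put $\zeta=0$.

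Let $p_k'$ have labels $b_1,b_2$, and let its vectors $\nu_1,\nu_2$ be the upward normals to the planes with slopes $\de_k\xi\mp(\sigma_k+\de_k\zeta)$. Its distance from the original frame is at most $C\de_k$. By \eqref{areabd}, \eqref{change} and \eqref{strong}, the new excess over $D_r\setminus\Gamma_k'$ is $o(\de_k^2)$. By \eqref{table}, its density over $\Gamma_k'$ is at most
\[
C\big(|\nabla m_k-\de_k\xi|^2+|\nabla g_k-\sigma_k-\de_k\zeta|^2+|\nabla\tilde h_k|^2\big).
\]
By \eqref{strong} and the regularity of $V$ just described, the integral of this over $D_\tau\cap\Gamma_k'$ is at most $(C\tau^{n+1}+o(1))\de_k^2$. This proves \eqref{goal}.

\step{six (one sheet):} Suppose that $0$ lies only on the boundary of $\{u=w_+\}$; the case of $w_-$ is symmetric. Near $0$, $u$ equals $w_+$ above a Lipschitz graph and a wet label $b$ below it. If $b\notin\{b_1,b_2\}$, then \eqref{table} gives $|\nu_1-\nu_2|\le C\de_k$, and we replace $b_1$ by $b$. Now $\ee_{p_k}=\frac12|\nu-\nu_i|^2$ on $(b,w_+)$ for a fixed $i$, and the good lines are those on which $u_k$ jumps once. Steps two to five apply with the single real function $f_+$ in place of $(m,H)$. Here $\Phi_k$ is one Taylor remainder of $a$, the interpolation is linear, and the limit solves a linear equation with constant coefficients. Tilting $\nu_i$ by the gradient of the limit at $0$ gives \eqref{goal}, as in De Giorgi's lemma.
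\end{proof}

\subsection{From decay to graphs}

\begin{theorem}\label{epsreg}
For every $\alpha\in(0,1/2)$ there are $\eta_0>0$ and $C$ with the following property. Let $u$ be a $\Lambda$-minimizer in $B_4$ with $\met(0)=\Id$. Let $p$ be a frame with $|\nu_1-\nu_2|\le\sqrt2$ and with $\nu_1+\nu_2$ pointing along $e$. Assume that $\Exc(p,4)+\Lambda\le\eta_0$, and that $u=w_\pm$ on $D_1\times\{2<\pm t<3\}$. Then $u=u_F$ in $D_1\times(-3,3)$ for a Lipschitz map $F=(m,H)$, and $\{m\pm h\}$ is a two-valued $C^{1,\alpha}$ function on $D_{1/2}$, with norm at most $C$.

If instead $u$ equals a wet label on the lower slab, then $u$ takes two values in the cylinder, and over $D_{1/2}$ these are separated by a $C^{1,\alpha}$ graph.
\end{theorem}

\begin{proof}
Iterate Lemma \ref{decay} at each point $x$ of the cylinder. The changes of the normals are summable and their sum is $O(\sqrt{\eta_0})$, so the iteration never stops. For each small $r$ we obtain a frame $p_{x,r}$, with normals within $C\sqrt{\eta_0}$ of $\nu_1,\nu_2$, whose excess in $B_r(x)$ is at most $Cr^{2\alpha}$.

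At $\H^n$-a.e.\ $x\in J_u$ the traces and the normal are approximately continuous along $J_u$. Letting $r\to0$, we see that the interface at $x$ is admissible and that $\nu_u(x)\cdot e\ge1/2$. Hence $\{u=w_+\}$ and $\{u=w_-\}$ are the epigraph and the subgraph of $2$-Lipschitz functions $f_+\ge f_-$. Between the graphs, $u$ is wet and locally constant. So $u=u_F$ with $f_\pm=m\pm h$.

Let $z\in D_{1/2}$, let $r$ be small, and put $x_\pm=(z,f_\pm(z))$. If $h(z)\le4r$, both graphs over $D_r(z)$ lie in $B_{Cr}(x_+)$. By \eqref{table}, the unordered pair of their normals is close in $L^2$ to the pair of normals of $p_{x_+,Cr}$. If $h(z)>4r$, the label between the graphs is constant over $D_r(z)$. By \eqref{table}, the normal to each graph is then close in $L^2$ to a constant, given by $p_{x_\pm,Cr}$. In both cases there is an unordered pair $P$ of vectors with
\[
\int_{D_r(z)}\dist\big(\{\nabla f_-,\nabla f_+\},P\big)^2\le Cr^{n+2\alpha}.
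\]
Campanato's criterion holds for maps into a complete metric space, so $\{\nabla f_-,\nabla f_+\}$ is $C^{0,\alpha}$. The second case also shows that $f_\pm$ are $C^1$ on $\{h>0\}$.

If the lower slab is wet, then $\{u=w_-\}$ is empty, because it is a subgraph. The same argument applies to $f_+$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoval}]
For a $\Lambda$-minimizer $u$, let $\Sigma_0(u)$ be the set of points of $\spt\mu_u$ at which no blow-up is flat. By Lemma \ref{flat}, and after exchanging the types if necessary, every flat minimizer satisfies the hypotheses of Theorem \ref{epsreg} with zero excess. For two hyperplanes, we take as $w_\pm$ two opposite wedges of angle at least $\pi/2$. By Lemma \ref{basic}(ii), Theorem \ref{epsreg} therefore applies near every point of $\spt\mu_u\setminus\Sigma_0(u)$, both to $u$ and to any sequence converging to $u$. At the points of a two-valued $C^{1,\alpha}$ graph all blow-ups are flat. It follows that $\Sigma_0(u)$ is closed, and that limits of points of $\Sigma_0(u_k)$ belong to $\Sigma_0(u)$ when $u_k\to u$.

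By Lemma \ref{basic}(iii), $\dim\Sigma_0(u)\le n-2$, and $\Sigma_0(u)$ is empty if $n=1$. Suppose that $n=2$ and that distinct points $x_k\in\Sigma_0(u)$ converge to $x$. Blowing up at $x$ at the scales $|x_k-x|$ gives a cone $v$ with a point of $\Sigma_0(v)$ on the unit sphere. But the blow-ups of $v$ at that point are invariant along a line, hence flat. So $\Sigma_0(u)$ is discrete.

Define $\Sigma_0\subset\cl(K)$ locally through Corollary \ref{reflect}; whether a point belongs to it depends only on $K$. It is compact by Theorem \ref{known}(ii). At a point of $\pa W$ the blow-ups are even. The labels of a flat minimizer are distinct, so each of its chambers is symmetric and its hyperplanes are orthogonal to the mirror. This proves (i).

Outside $\cl(\Om\cap\pa E)$ all the labels locally have the same type. A blow-up that is invariant along $n-6$ directions, or any blow-up if $n\le6$, comes from a cone in a space of dimension at most $7$. By Lemma \ref{onetype} and Simons' theorem \cite[Theorem 28.1]{Mag}, its chambers are half-spaces, so it is flat. The bounds on $\Sigma_0$ in (ii) follow as above. Away from $\Sigma_0$ we have $h\equiv0$, since only one type is present. By \eqref{EL}, the $C^{1,\alpha}$ graph of $m$ is a weak solution of the minimal surface equation, with the natural boundary condition on $\pa W$. It is smooth by elliptic regularity.
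\end{proof}

\section{The branch set and conclusion of the proof of Theorem \ref{main}}\label{s:branch}

We now work near a point of $K\setminus\Sigma_0$, where $u=u_F$ over a disk $D$. Put $\kappa=-\lambda$ if the outer chambers $w_\pm$ lie outside $E$, and $\kappa=\lambda$ if they lie in $E$. We fix $\alpha<\min\{\alpha_n,1/2\}$.

\subsection{The equation for the thickness}
Let $\varphi(z,\xi)=a(\nabla m+\xi)+a(\nabla m-\xi)-2a(\nabla m)$, so that $0\le\varphi\le|\xi|^2$. Changing $H$ into $H'$ in \eqref{minineq}, with $m$ fixed, gives
\begin{equation}\label{hmin}
\int\varphi(z,\nabla h)+2\kappa h\le\int\big(\varphi(z,\nabla h')+2\kappa h'\big)+C\Big(\int h'-h\Big)^2 .
\end{equation}
In particular,
\begin{equation}\label{heq}
\Div(A\nabla h)=\kappa\quad\mbox{in $\{h>0\}$},
\end{equation}
where $A=\frac12\int_{-1}^1D^2a(\nabla m+t\nabla h)\,dt$. This matrix is even in $\nabla h$, so it is uniformly elliptic and of class $C^{0,\alpha}$. Near a point outside $Z$, where $h=|g|$, we have $\Div(A\nabla g)=\kappa\operatorname{sign}g$.

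\begin{lemma}[Non-degeneracy]\label{nondeg}
Let $r$ be small and $D_r(z)\subset D$. If $\kappa>0$, $f$ is $h$ or one of the $H_b$, and $z\in\cl\{f>0\}$, then $\sup_{D_r(z)}f\ge c\kappa r^2$. If $\kappa<0$, then $\sup_{D_r(z)}h\ge c|\kappa|r^2$ for every $z$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. The function $f$ is a subsolution. Testing \eqref{heq} with $f\chi^2$, for a cut-off $\chi$, gives $\kappa\int f\chi^2\le C\int f^2|\nabla\chi|^2$. By the local maximum principle, $\rho(r)=\sup_{D_r(z)}f/(\kappa r^2)$ satisfies $\rho(r/2)\le C\rho(r)^2$. So $\rho(r)<1/(2C)$ forces $f(z)=0$. This proves the claim when $f(z)>0$, and the general case follows by continuity.

Let $\kappa<0$, and suppose that $h\le\de|\kappa|r^2$ in $D_r(z)$, with $\de<1$. Testing \eqref{heq} with $h\chi^2$ gives $\int_{D_{3r/4}(z)}|\nabla h|^2\le C\de\kappa^2r^{n+2}$. Cut $H$ off to zero in $D_{r/2}(z)$, leaving it unchanged outside $D_{3r/4}(z)$. Then insert the function $|\kappa|(r^2/4-|y-z|^2)^+/(2n)$ on any ray. From \eqref{hmin} we get $0\le(C\de-c+Cr^{n+2})\,\kappa^2r^{n+2}$, which is false for small $\de$ and $r$.
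\end{proof}

\begin{lemma}\label{schauder}
If $\pm h$ is $C^{1,\alpha}$ on $D_1$ and solves \eqref{heq}, with $A$ uniformly elliptic and of class $C^{0,\alpha}$, then its $C^{1,\alpha}$ norm on $D_{1/2}$ is at most $C(\sup h+|\kappa|)$.
\end{lemma}

\begin{proof}
We follow \cite[Lemma 3.2]{SW}, which treats $\kappa=0$. By interpolation and the usual absorption argument, it suffices to prove that, for each $\de>0$,
\[
[\pm\nabla h]_{\alpha,D_{1/2}}\le\de\,[\pm\nabla h]_{\alpha,D_1}+C_\de\big(\sup|\nabla h|+|\kappa|\big).
\]
Otherwise there are solutions $h_k$ with seminorm $1$ and $\sup|\nabla h_k|+|\kappa_k|\to0$, and there are points $y_k,y_k'$, at distance $\rho_k\to0$, where the H\"older quotient is at least $\de$. Consider $\rho_k^{-1-\alpha}h_k(y_k+\rho_k\,\cdot)$. Its right-hand side $\kappa_k\rho_k^{1-\alpha}$ tends to zero. If $\dist(y_k,Z(h_k))/\rho_k$ is bounded, the limit contradicts the last part of Theorem \ref{SW}, after a linear change of variables. If not, there are single-valued determinations on larger and larger balls. After subtracting their first order Taylor polynomials, we obtain a limit that contradicts the classical Liouville theorem.
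\end{proof}

\subsection{Dimension reduction}

\begin{proposition}\label{dimension}
If $\kappa<0$, then $\dim Z\le n-2$. If $\kappa>0$, then $\dim(Z\cap\pa\{h>0\})\le n-1$, and the points lying in the closure of at least three of the sets $\{H_b>0\}$ form a set of dimension at most $n-2$. For $n=1$, the bound $n-2$ means that the set is empty.
\end{proposition}

\begin{proof}
The case $n=1$ follows from the case $n=2$ by adding a dummy variable, so let $n\ge2$. We use only \eqref{heq} and non-degeneracy. A \emph{configuration} is a two-valued $C^{1,\alpha}$ solution $\pm h$ of \eqref{heq} on a convex domain, with $\kappa\ne0$, together with functions $h_i$ and a number $\mathsf d$ of one of the following kinds:
\begin{itemize}
\item $\kappa<0$, there is one function $h_1=h$, and $\mathsf d=n-2$;
\item $\kappa>0$, there is one function $h_1=h$, and $\mathsf d=n-1$;
\item $\kappa>0$, there are three functions $h_i$, which are the restrictions of $h$ to disjoint unions of components of $\{h>0\}$, and $\mathsf d=n-2$.
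\end{itemize}
We require the $h_i$ to satisfy the conclusion of Lemma \ref{nondeg}, for some $c>0$. Set $S=Z\cap\bigcap_i\cl\{h_i>0\}$. We must show that $\dim S\le\mathsf d$. Note that $S=Z$ when $\kappa<0$, and that a point in the closure of three of the sets $\{H_b>0\}$ lies in $Z$.

\step{one (blow-ups):} Let $\omega(z,r)=\sup_{D_r(z)}h$. Let $S'\subset S$ be compact, $z_k\in S'$ and $r_k\to0$. The functions $h(z_k+r_k\,\cdot)/\omega(z_k,4r_k)$ on $D_4$ solve equations with right-hand sides $\kappa r_k^2/\omega(z_k,4r_k)$, and these are bounded by non-degeneracy. By Lemma \ref{schauder}, a subsequence converges locally, together with the two-valued gradients and the rescaled $h_i$. The limit $h^\infty$ solves \eqref{heq} with constant $A$ and some $\kappa^\infty$. The rescaled sets $S$ accumulate only on $Z(h^\infty)$.

If $\kappa^\infty=0$, then by Theorem \ref{SW} either $h^\infty\equiv0$ or $\dim Z(h^\infty)\le n-2$. If $\kappa^\infty\ne0$, non-degeneracy passes to the limit. Then $h^\infty$ is a configuration of the same kind, and the rescaled sets $S$ accumulate only on $S(h^\infty)$.

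\step{two:} We claim that if $\dim S'>\mathsf d$, then some blow-up with centers in $S'$ has $\kappa^\infty\ne0$ and $\dim S(h^\infty)>\mathsf d$.

Suppose not. Fix $s>\mathsf d$ and $\beta>0$, and give $\cl D_r(z)$ the weight $r^s\omega(z,4r)^\beta$. We assert that, for $z\in S'$ and all small $r$, the set $S'\cap\cl D_r(z)$ is covered by finitely many closed disks centered on it, of radii at most $r/2$, whose total weight is at most half that of $\cl D_r(z)$.

If this failed along a sequence, consider its blow-up. If $h^\infty\equiv0$, use a bounded number of disks of radius $r/2$. On these the factor $\omega^\beta$ is $o(1)$ times the original one. Otherwise the rescaled sets accumulate on a compact $\H^s$-null set. Cover it by finitely many small disks with $\sum r_i^s$ small, and use the monotonicity of $\omega$. Either way we reach a contradiction.

Iterating the assertion gives arbitrarily fine covers of $S'$ with arbitrarily small weight. Since $\omega(z,r)\ge cr^2$, we get $\H^{s+2\beta}(S')=0$. As $s$ and $\beta$ are arbitrary, $\dim S'\le\mathsf d$. This proves the claim.

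\step{three (monotonicity):} Suppose that $A=\Id$. The continuous tensor
\[
\Theta=(|\nabla h|^2+2\kappa h)\Id-2\nabla h\otimes\nabla h
\]
is divergence free outside $Z$. Let $\chi_t=\min\{(h-t)^+/t,1\}$. Then $\chi_t\Theta\to\Theta$ in $L^1_{\rm loc}$, and
\[
\Div(\chi_t\Theta)=t^{-1}1_{\{t<h<2t\}}(2\kappa h-|\nabla h|^2)\nabla h .
\]
Testing \eqref{heq} with $\chi_t$ times a cut-off shows that $t^{-1}\int_{\{t<h<2t\}}|\nabla h|^2$ is locally bounded. Since $|\nabla h|$ is small near $Z$, we conclude that $\Div\Theta=0$ everywhere. Together with $\Delta(h^2/2)=|\nabla h|^2+\kappa h$, this gives the formula of Weiss \cite{Weiss}: the function
\[
\mathcal W(z,r)=\frac1{r^{n+2}}\int_{D_r(z)}(|\nabla h|^2+2\kappa h)-\frac2{r^{n+3}}\int_{\pa D_r(z)}h^2
\]
satisfies
\[
\pa_r\mathcal W(z,r)=\frac2{r^{n+4}}\int_{\pa D_r(z)}\big((y-z)\cdot\nabla h-2h\big)^2 .
\]

\step{four:} Suppose that some configuration has $\dim S>\mathsf d$. By step two there is such a configuration with constant $A$. Among these, choose one that is invariant along a subspace $Y$ of maximal dimension, and change variables so that $A=\Id$. By Frostman's lemma and Egorov's theorem, there is a compact $S'\subset S$, with $\dim S'>\mathsf d$, on which $\arctan\mathcal W(z,r)$ converges uniformly as $r\to0$.

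Take the blow-up $h^\infty$ given by step two. Since $\kappa^\infty\ne0$, we have $\omega(z_k,4r_k)\le Cr_k^2$, so $\mathcal W(z_k,r_k)$ is bounded. Hence $\mathcal W(z_k,Rr_k)-\mathcal W(z_k,0^+)\to0$ for every $R<4$. By step three, $h^\infty$ is homogeneous of degree two. It is also invariant along $Y$.

If $\dim Y\le\mathsf d$, apply step two to a compact subset of $S(h^\infty)\setminus Y$ of dimension greater than $\mathsf d$. By homogeneity, the new blow-up is also invariant in the direction of the limit of its centers. This contradicts the choice of $Y$. So $\dim Y\ge n-1$, and in suitable coordinates
\[
h^\infty=c_+(y_1^+)^2+c_-(y_1^-)^2,\qquad c_\pm\in\{0,\kappa^\infty/2\},
\]
where $c_\pm$ are not both zero. Thus $\kappa^\infty>0$, the set $\{h^\infty>0\}$ has at most two components, and $S(h^\infty)\subset\{y_1=0\}$. This contradicts $\dim S(h^\infty)>\mathsf d$ for each of the three kinds.
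\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the set of points of $K$ at which the description in (i) fails. It is relatively closed. Consider a point of $K\setminus\Sigma_0$. In the one-sheeted case of Theorem \ref{epsreg}, $K$ is a smooth hypersurface of constant mean curvature near it. Otherwise $u=u_F$ over a disk $D$.

Suppose that near $z\in D$ at most two inner labels $b_1,b_2$ occur. At the points of $\{h=0\}\setminus Z$ the two sheets cross, and by Lemma \ref{flat} the labels on the two sides differ. Hence $g=H_{b_1}-H_{b_2}$ is of class $C^{1,\alpha}$ near $z$. Let $A_1,A_2$ be the epigraphs of $m\pm g$. Then $K=\pa A_1\cup\pa A_2$, and $E$ is $A_1\Delta A_2$ or its complement. In the latter case we replace $A_2$ by the subgraph.

Labelings with values in $\{w_\pm,b_1,b_2\}$ correspond to pairs of sets, and their energy is the sum of the two perimeters. By \eqref{minineq}, each $\pa A_i$ therefore has bounded mean curvature. Being of class $C^{1,\alpha}$, it is of class $W^{2,p}$ for all $p<\infty$. So (i) holds over $z$.

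This argument applies at every $z\notin Z$, and everywhere if $h\equiv0$. If $\kappa\le0$ and $h\not\equiv0$, then $\dim Z\le n-2$, by Proposition \ref{dimension} for $\kappa<0$ and by Theorem \ref{SW} for $\kappa=0$. For $n=1$ we again add a dummy variable and find $Z=\emptyset$. If $\kappa>0$, then by Lemma \ref{nondeg} and the Lipschitz bound only finitely many labels occur locally. So the argument applies at every point that lies in the closure of at most two of the sets $\{H_b>0\}$. By Proposition \ref{dimension}, the remaining points form a set of dimension at most $n-2$. Together with the bound on $\Sigma_0$, this proves the bound on $\Sigma$.

Outside $\Sigma_0$, the transition set lies over $\pa\{h>0\}$. The part of $\pa\{h>0\}$ outside $Z$ is a $C^1$ hypersurface of $D$. The part in $Z$ has dimension at most $n-1$, by the results just quoted. This proves (ii).

Finally, Theorem \ref{twoval}(ii) shows that $\Sigma\setminus\pa E=K\cap\Sigma_0\setminus\pa E$, and gives (iii) except for rectifiability. The varifold defined by $K$ and $\theta$ is stationary in $\Om\setminus\pa E$. By the proof of Theorem \ref{twoval}(ii), none of its tangent cones at a point of $\Sigma\setminus\pa E$ is invariant along $n-6$ directions. The set of such points is countably $(n-7)$-rectifiable by the theorem of Naber and Valtorta \cite{NV}.
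\end{proof}

\section{A generalized minimizer with branch points}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use coordinates $(z,t,y)\in\mathbb C\times\R\times\R^{n-2}$, with $e$ the direction of $t$. Let $B$ be the unit ball of $\R^{n-2}$, which is a point if $n=2$. The variable $y\in B$ is a parameter in all the constructions.

\step{one (the model surface):} The map
\[
\zeta\mapsto\big(\zeta^2+\tfrac12\bar\zeta^4,\ \tfrac43\operatorname{Im}\zeta^3\big)\in\mathbb C\times\R
\]
is conformal and harmonic. The map $w\mapsto w+\bar w^2/2$ is a diffeomorphism near $0$, and commutes with conjugation and with the rotation by $2\pi/3$. So near $0$ we obtain a two-valued minimal graph $\{\pm h_0\}$ with these symmetries. The function $h_0$ vanishes exactly on the three rays $\arg z\in\{0,\pm2\pi/3\}$, and
\begin{equation}\label{grad}
\pm\nabla h_0=\pm\frac{2i\bar\zeta}{1-|\zeta|^2}.
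\end{equation}
Let $\Delta$ be a small open equilateral triangle centered at $0$, whose sides are bisected by the three rays. Let $M=\sup_\Delta h_0<1/2$.

In the sector $0<\arg z<\pi/3$ both components of $\nabla h_0$ are positive, and the gradient lines are the level curves of $\operatorname{Re}\zeta^3$. Thus every point of $\Delta$ off its symmetry axes lies on a gradient line that starts on one of the rays and ends on the side bisected by that ray. This line, its mirror image in the ray, and a semicircle outside $\Delta$ form a closed curve. Extend $h_0$ to the three half-disks built on the sides of $\Delta$, making it constant on these semicircles. Let $\Delta'$ be the interior of the union of $\cl(\Delta)$ and the half-disks. Set
\[
E_0=\{z\in\Delta',\ |t|<h_0(z)\}\times B,\qquad K_0=\{z\in\Delta,\ |t|=h_0(z)\}\times B,\qquad W_0=\pa E_0\setminus K_0 .
\]
The set $W_0$ is compact, and $\Om_0=\R^{n+1}\setminus W_0$ is connected.

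\step{two (two families of loops):} In $\Delta$ put $s=1/a(\nabla h_0)$ and $\xi=s\nabla h_0$. Then $s^2+|\xi|^2=1$, and $\xi$ is divergence free off the rays. We define two weighted families of loops in $\Om_0$.

The \emph{vertical loops} are the segments $\{z\}\times[-1,1]$, $z\in\Delta$, closed up away from $E_0$ by sweeping $\Delta$ normally along a closed convex planar curve. They have weight $s(z)\,dz\,dy$, so their flux density is $s(z)$ all along the tube.

The \emph{horizontal loops} are the closed curves of step one, placed at every height $t$ such that $|t|$ is less than the value of $h_0$ on the semicircle. Their weight is the flux of $\xi$ times $dt\,dy$. Their flux density is $|\xi|$ over $\Delta$, and at most $\sup|\xi|<1$ over the half-disks.

Let $\varrho(x,\nu)$ be the sum of $|j\cdot\nu|$ over the flux vectors $j$ of the two families at $x$. By the area formula, the weighted number of intersections of the loops with a rectifiable set is the integral of $\varrho$ over that set. In $U_0=\Delta\times(-1,1)\times B$ we have
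\[
\varrho\le s|e\cdot\nu|+|\xi\cdot\nu|\le1,
\]
and elsewhere at most one family is present. So $\varrho\le1$. Apart from the $\H^n$-null closure of the vertical loops with $z=0$, the upper semicontinuous envelope of $\varrho$ equals $1$ only when
\begin{equation}\label{equality}
x\in\cl(U_0),\qquad|t|\le M,\qquad\nu=\pm se\pm\xi .
\end{equation}
We have $\varrho=1$ a.e.\ on $K_0$, and almost every loop meets $K_0$ twice. Hence the total weight is $\H^n(K_0)/2$.

Almost every loop also crosses exactly once a piece of $K_0$ whose boundary lies in $W_0$. For a vertical loop, this piece is the upper sheet. For a horizontal loop, it is the union of the two sheets over one of the three sectors. By the invariance of intersection numbers modulo two, such a loop is not homotopic in $\Om_0$ to a loop avoiding $K_0$.

\step{three (smooth wire frames):} Let $\Om_k\Subset_{\rm loc}\Om_0$ be an increasing exhaustion of $\Om_0$ by connected open sets with smooth boundary and compact complement; here $\Subset_{\rm loc}$ means that $\cl(\Om_k)\subset\Om_0$. Let $\C_k$ be the family of smooth embedded loops in $\Om_k$ that are not homotopic in $\Om_0$ to a loop avoiding $K_0$. For large $k$, \eqref{hp} holds. Denote the corresponding problem by $\psi_k$. The set $E_0\cap\Om_k$ is a competitor, with energy at most $\H^n(K_0)$.

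Let $\e_k$ minimize the lower semicontinuous function $\psi_k$ on $[|E_0|/2,2|E_0|]$. Let $(K_k,E_k)$ be a generalized minimizer of $\psi_k(\e_k)$, with multiplier $\lambda_k$. Almost every one of our loops that lies in $\Om_k$ meets $K_k$, since otherwise a smooth approximation of it would violate the spanning condition. By slicing, it also meets $\pa^*E_k$ an even number of times. So the sum of $\theta$ over its intersections with $K_k$ is at least $2$. The weight of the loops not contained in $\Om_k$ tends to zero. Therefore
\begin{equation}\label{squeeze}
\H^n(K_0)-o(1)\le\int_{K_k}\theta\,\varrho\,d\H^n\le\F(K_k,E_k)\le\H^n(K_0).
\end{equation}

\step{four (the limit is $K_0$):} Along a subsequence, $E_k\to E_\infty$ in $L^1_{\rm loc}$. Outside a large ball $\varrho=0$, so by \eqref{squeeze} the perimeter of $E_k$ there tends to zero. By the relative isoperimetric inequality, so does its volume. Thus $|E_\infty|=\lim\e_k\in(0,\infty)$, and $E_\infty$ has non-trivial boundary in $\Om_0$.

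We can therefore use fixed fields $X_1,X_2$ in Proposition \ref{minimal}. So $\lambda_k$ is bounded, and the local labelings are $\Lambda$-minimizers uniformly in $k$. By Lemma \ref{basic} they converge to $\Lambda$-minimizers, whose supports form a non-empty relatively closed set $K_\infty\subset\Om_0$. By Allard's compactness theorem \cite{All}, the associated varifolds converge as well. By \eqref{squeeze}, condition \eqref{equality} holds a.e.\ on $K_\infty$. Since $s>0$, the vertical faces of $U_0$ carry no mass, and $K_\infty$ meets $U_0$.

Near a point of $U_0$ with $z\ne0$, the normals in \eqref{equality} define two transversal smooth foliations, whose leaves are pieces of vertical translates of $K_0$. Blow-ups of $K_\infty$ at such a point are invariant along the intersection of the two tangent planes, hence flat. By Theorem \ref{epsreg}, $K_\infty$ is locally the union of one or both of the leaves through that point. Indeed, two tangent sheets would follow the same foliation, and so coincide.

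The immersed surface $K_0\setminus\{z=0\}$ is connected. By continuation, $K_\infty$ contains a whole translate $K_0+ce$. The bound $|t|\le M$ forces $c=0$. By \eqref{squeeze}, $K_\infty=K_0$ with multiplicity one, and so $E_\infty=E_0$.

It follows that $\e_k\to|E_0|$, so $\e_k$ is a local minimum point of $\psi_k$ for large $k$. By Theorem \ref{known}(iii), the energy of $(K_k,E_k)$ cannot be decreased by the flow of $X_1$ for small times. By \eqref{EL}, $\lambda_k=0$.

\step{five (branch points persist):} At the origin, $K_0$ blows up to a double plane. By Theorem \ref{epsreg}, for large $k$ the set $K_k$ is, in a fixed neighborhood of the origin, the graph of a two-valued function $\{m_k\pm h_k\}$ with uniformly bounded $C^{1,\alpha}$ norm. These functions converge to $\{\pm h_0\}$, together with their gradients. Near a point of one of the three rays, $K_k$ consists of two transversal sheets. This gives the crossing.

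Fix a small $r$. By \eqref{grad}, on the circles $\{|z|=r\}\times\{y\}$ the pair $\pm\nabla h_0$ is non-zero, and a continuous determination changes sign after one turn. The same holds for $\pm\nabla h_k$, for large $k$ and all $|y|\le r$.

Since $\lambda_k=0$, Theorem \ref{SW} gives $\dim Z(h_k)\le n-2$. So $Z(h_k)$ does not disconnect any ball, and a local splitting of $\{m_k\pm h_k\}$ into two $C^1$ functions is unique up to order. If such a splitting existed near every point of the disk $\{|z|\le r\}\times\{y\}$, the local splittings would glue over this simply connected set. That contradicts the change of sign on its boundary.

So each of these disks contains a point near which there is no splitting. Over such a point, $K_k$ contains no $C^1$ hypersurface passing through it: if the graph of $f\in C^1$ were one, then $\{f,2m_k-f\}$ would be a splitting. These points project onto the ball $\{|y|\le r\}$ of $\R^{n-2}$, so they form a set of positive $\H^{n-2}$-measure.
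\end{proof}

\end{document}
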